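\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,theorem}
\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\title{Core entropy of quadratic polynomials:\\
optimal moduli of continuity and self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $B(\theta)$ be the core entropy of the quadratic polynomial with external angle $\theta$, divided by $\log2$. This function is continuous, and Kewarth has shown that the supremum of its H\"older exponents at $\theta$ is $B(\theta)$, whenever this number is positive. We prove that the exponent $B=B(\theta)$ itself is admissible at rational angles and at the biaccessing angles of veins, but that it fails at almost every angle. The optimal bound is $\delta^B(\log\log1/\delta)^{1-B}$. On the whole circle, the modulus of continuity at scale $2^{-n}$ is asymptotic to $(\log_2n)^2/(2n)$, and the Feigenbaum angle is extremal. Near every angle of positive entropy, $B$ agrees to first order with a multiple of the height function of a real tree. It follows that the graph is asymptotically self-similar at all rational angles of positive entropy, as suggested by Jung.
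\end{abstract}

\section{Introduction}
The topological entropy of a real quadratic polynomial varies continuously with the parameter \cite{mt}. In the complex case, Thurston replaced the invariant interval with the Hubbard tree, and the entropy on this tree is the core entropy $h$. We consider it as a function of the external angle $\theta$, and write $\lambda=e^h$ and $B=h/\log2$. The number $B(\theta)$ is the biaccessibility dimension. Two kinds of regularity are known:
\begin{itemize}
\item Continuity was obtained by Tiozzo \cite{tiob} on principal veins of the Mandelbrot set and by Jung \cite{jung} on all veins. It was extended to all angles by Tiozzo \cite{tioc} and by Dudko--Schleicher \cite{ds}. See \cite{gt,gaob} for higher degrees.
\item Bruin--Schleicher \cite{bs} proposed $B(\theta)$ as the H\"older exponent at $\theta$, and Jung \cite{jung} verified the corresponding asymptotics along special sequences. Tiozzo \cite{tioh} treated real polynomials. Ha{\ss}ler--Schleicher \cite{hs} obtained all exponents below $B(\theta)$ for a large class of non-recurrent angles. The strongest result so far is due to Kewarth \cite{kew}: if $B(\theta)>0$, the supremum of the H\"older exponents at $\theta$ equals $B(\theta)$.
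\end{itemize}
These theorems do not say whether the supremum is attained. They give no modulus of continuity on the whole circle, since H\"older continuity fails at entropy $0$. And they do not describe the small-scale shape of the graph. We settle these three questions. Write
\[ M_\theta(\delta):=\max\{\,|B(\theta')-B(\theta)|\ :\ |\theta'-\theta|\le\delta\,\}\ . \]

The results to be quoted are collected in \textbf{Section~\ref{2}}. In \textbf{Section~\ref{3}}, each angle of positive entropy is given a unique normalized pseudometric $d$ on the circle, which is expanded by the factor $\lambda$. The change of entropy on an arc is then bounded by the $d$-diameter of that arc, with an explicit constant. In \textbf{Section~\ref{4}} this gives the global modulus of continuity (Theorem~\ref{Tglobal}):
\[ \max_\theta M_\theta(2^{-n})\ \sim\ \frac{(\log_2n)^2}{2n}\qquad\mbox{as }n\to\infty\ . \]

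In \textbf{Section~\ref{5}} the bound is refined to a first-order formula: near $\theta$, the increments of $B$ are asymptotically proportional to those of $d(0,\cdot)$ (Theorem~\ref{Tfirst}). At rational angles the rescaled graphs therefore converge to a self-similar function (Theorem~\ref{Tself}). This answers the two questions of \cite[Section~6.3]{jung}.

The critical exponent is the subject of \textbf{Section~\ref{6}}. For $B=B(\theta)>0$ and small $\delta$, Theorem~\ref{Tholder} gives
\[ c\,\delta^{B}\ \le\ M_\theta(\delta)\ \le\ C\,\delta^{B}\Big(\log\log\frac1\delta\Big)^{1-B}\ . \]
The left side is the true order at rational angles, as conjectured in \cite[Conjecture~4.11]{jung}, and at biaccessing angles of veins. But $M_\theta(\delta)/\delta^B$ is unbounded for almost every $\theta$, and for a residual set of angles the right side is the true order along a sequence of scales. Two lemmas on binary expansions are proved in \textbf{Appendix~\ref{A}}.

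\section{Background}\label{2}
We write $S^1=\R/\Z$, and $|x-y|$ denotes the distance on $S^1$. Orbits of angles refer to doubling. Constants in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Core entropy and Thurston's algorithm}
The points $\theta/2$ and $(\theta+1)/2$ cut $S^1$ into two semicircles. These are made half-open by including either their initial points (convention $+$) or their terminal points (convention $-$). Set $s(x,y)=1$ if $x$ and $y$ are \emph{separated}, i.e., in different semicircles, and $s(x,y)=0$ otherwise. For a bounded symmetric function $g$ on $S^1\times S^1$ define
\begin{equation}\label{eqT}
Tg(x,y):=\begin{cases} g(2x,2y) & \mbox{if } s(x,y)=0\ ,\\
g(2x,\theta)+g(\theta,2y) & \mbox{if } s(x,y)=1\ .\end{cases}
\end{equation}
The one or two pairs on the right are the \emph{children} of $(x,y)$. The operator $T$ is positive and $T1=1+s$. Suppose $g$ vanishes on the diagonal. Then the two lines of (\ref{eqT}) agree when $2x=\theta$ or $2y=\theta$, so the convention does not matter. The following results are used without proof:
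\begin{itemize}
\item[(A)] Let $\theta\neq0$ be dyadic, with orbit $O$. No point of $O$ is a preimage of $\theta$, so $T$ defines a non-negative matrix on the pairs of distinct points of $O$. Its spectral radius is $\lambda(\theta)$ according to Thurston; see \cite{gao} and \cite[Proposition~3.5]{jung}. Moreover, $\lambda(\theta)>1$ \cite[Proposition~3.8]{jung}.
\item[(B)] The function $\lambda$ extends continuously from rational angles to a map $S^1\to[1,2]$ \cite{tioc,ds}. The extension of $B=\log_2\lambda$ is the biaccessibility dimension \cite[Appendix]{ds}.
\item[(C)] If the orbit of $\theta$ is dense, then $0<B(\theta)<1$. Indeed, the parameter is not renormalizable, not in the closed main cardioid, and different from $-2$, so \cite[Theorems~4.3 and~4.7]{jung} apply.
\end{itemize}

\subsection{Real trees}\label{2t}
Suppose $H:[0,1]\to[0,\infty)$ is continuous with $H(0)=H(1)=0$. Then $H(x)+H(y)-2\min_{[x,y]}H$ is a pseudometric, and the metric quotient is a compact real tree \cite[Theorem~2.1]{dlg}. In such a tree, any two points are joined by a unique arc $[y,z]$, which is isometric to an interval. The Gromov product
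\[ (y|z)_c:=\tfrac12\big(d(c,y)+d(c,z)-d(y,z)\big) \]
is the length of $[c,y]\cap[c,z]$. Among the three products formed from three points, the two smallest are equal.

\section{The eigenmetric}\label{3}
Throughout this section $\theta$ is fixed, with $B=B(\theta)>0$ and $\lambda=2^B$. The following notion is modeled on the constant-slope maps of \cite{mt,bc}. Since it lives on the circle, no finite Hubbard tree is needed.

\begin{dfn}[Eigenmetric]
An eigenmetric for $\theta$ is a symmetric function $d\ge0$ on $S^1\times S^1$ with $Td=\lambda d$ and $\sup d=1$. We set $u_j:=d(\theta,2^j\theta)$. Diameters of arcs refer to $d$, while their lengths refer to the usual distance.
\end{dfn}

\subsection{Construction and basic properties}
\begin{prop}[Existence and geometry]\label{Pd}
There is an eigenmetric, and every eigenmetric has these properties:

$1$. It is a pseudometric, and $d(2x,2y)\le\lambda\,d(x,y)$.

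$2$. Let $[x,y]$ be an arc of length $\le2^{-n}$, $n\ge1$. Subdivide it as $x=z_0<\dots<z_r=y$ at the interior points $z$ with $2^kz=\theta$ for some $1\le k\le n$. Then
\begin{equation}\label{eqsub}
\lambda^n d(x,y)=\sum_{i=1}^r d(2^nz_{i-1},\,2^nz_i)\ \le\ n+1\ .
\end{equation}
In particular, $d$ is continuous.

$3$. We have $d(0,\frac12)\ge d(0,\theta)\ge u_1/3\ge B/9$. An arc of length $\delta$ has diameter at least $B\delta^B/18$.

$4$. For $a\le x\le y\le a+1$ we have
\begin{equation}\label{eqcont}
d(x,y)=d(a,x)+d(a,y)-2\min_{x\le z\le y}d(a,z)\ .
\end{equation}
\end{prop}

\textbf{Proof:} 1. Since $\lambda d(x,x)=d(2x,2x)$ and $d$ is bounded, $d$ vanishes on the diagonal. Let $\Delta\ge0$ be the supremum of the defects $d(x,z)-d(x,y)-d(y,z)$. Multiply one defect by $\lambda$ and apply (\ref{eqT}). If the three points share a semicircle, we obtain the defect of their images. If one point is alone in its semicircle, we obtain at most the defect of the image triple with that image replaced by $\theta$. So $\lambda\Delta\le\Delta$ and $\Delta=0$. The second claim follows from (\ref{eqT}) and the triangle inequality.

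2. An arc of length $\le1/2$ has at most one preimage of $\theta$ in its interior. If there is one, the endpoints are separated. If there is none, $\lambda d(x,y)=d(2x,2y)$. This is the equality for $n=1$, and induction gives the general case. Each $k$ contributes at most one point, so $r\le n+1$.

3. Put $R=\sup_x d(\theta,x)\ge1/2$. Both lines of (\ref{eqT}) give $\lambda d(\theta,x)\le u_1+d(\theta,2x)$. Thus $u_1\ge(\lambda-1)R\ge B/3$. Next, $u_1\le d(\theta,0)+d(0,2\theta)\le3d(0,\theta)$ and $\lambda d(0,\frac12)=2d(0,\theta)$. An arc of length $\delta$ contains a dyadic interval of length $2^{-n}>\delta/4$ with $n\ge1$. By item~1, its endpoints have $d$-distance at least $\lambda^{1-n}d(0,\frac12)$.

4. For $x_1,\dots,x_4$ in weak cyclic order and $d_{ij}=d(x_i,x_j)$, we claim that
\begin{equation}\label{eqcyc}
d_{13}+d_{24}=\max\{d_{12}+d_{34}\,,\ d_{14}+d_{23}\}\ .
\end{equation}
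Let $\Delta$ be the supremum of the absolute errors, and apply (\ref{eqT}) again. Four points in one semicircle have images in cyclic order. If one point is alone, replace its image by $\theta$. This preserves the cyclic order and changes the three sums by the same amount. If the points split two and two, say as $x_1,x_2$ and $x_3,x_4$, then
\[ \lambda(d_{13}+d_{24})=\lambda(d_{14}+d_{23})=\sum_i d(\theta,2x_i)\ge\lambda(d_{12}+d_{34})\ , \]
so there is no error. Hence $\lambda\Delta\le\Delta$, which proves the claim. It says that $(x|y)_a=\min\{(x|z)_a,(z|y)_a\}$ for $x\le z\le y$. Fine subdivisions and continuity give (\ref{eqcont}).

For existence, suppose first that $\theta$ is dyadic. Take a non-negative eigenvector for $\lambda$ from (A), and extend it by $0$ to a function $g$ on $S^1\times S^1$. Then $Tg-\lambda g$ vanishes on $O\times O$. In each generation, at most two descendants of a pair lie outside $O\times O$, so $\|T^n(Tg-\lambda g)\|_\infty$ is bounded. Thus $\lambda^{-n}T^ng$ converges uniformly to a positive multiple of an eigenmetric.

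A general $\theta$ is a limit of dyadic angles. Their growth factors tend to $\lambda$ by (B), and their eigenmetrics are equicontinuous by item~2. A uniform limit $d$ of a subsequence satisfies $Td=\lambda d$ where $2x,2y\neq\theta$. Both sides are continuous, so the equation holds everywhere. \mybox

\subsection{Closest returns}
The distance $u_p$ can vanish; think of a primitive small Julia set that is collapsed to a point. We need to know that this does not happen too early. Set
\[ L:=\log_2\frac2B\ge1\ ,\qquad P:=\Big\lceil\frac1B+\frac12\Big\rceil\ ,\qquad
\eta:=\min_{1\le j<P}u_j\ ,\qquad \kappa:=2^{1/P}\ . \]
Then $\lambda^p<2\sqrt\lambda<3$ for $p<P$. Also $B-1/P\ge B^2/3$, so $\lambda-\kappa\ge B^2/5$.

\begin{lem}[Early returns are not too close]\label{Leta}
We have $\eta\ge2^{-L^2/2-O(L)}$.
\end{lem}

Positivity of $\eta$ corresponds to the bound $h>(\log2)/p$ for primitive centers of period $p$ \cite[Proposition~3.11]{jung}. Kewarth \cite[Section~4]{kew} proves a combinatorial form of that bound by following the pair of least positive length. Step~1 below is a quantitative version of his argument. The coefficient $1/2$ of $L^2$ comes from Step~2, and it determines the constant in Theorem~\ref{Tglobal}.

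\medskip\textbf{Proof:} \emph{Step 1.} For $2\le p<P$ put $a=\min_{1\le j<p}u_j$ and $\eps=u_p$. We claim that
\begin{equation}\label{eqdrop}
12\,\eps\ \ge\ a\cdot\min\{\lambda^p-1,\ 2-\lambda^{p-1}\}\ .
\end{equation}
Write $y_i=2^i\theta$, so that $d(y_i,y_{i+p})\le3\eps$ for $0\le i\le p$. Choose $j<p$ with $u_j=a$ and set $\ell_i=d(y_i,y_{i+j})$. Then $\ell_0=a$ and $\ell_p\le a+4\eps$. For each $1\le i\le p$, the number $\lambda\ell_{i-1}$ equals $\ell_i$ or $u_i+u_{i+j}$.

Suppose the second alternative occurs for some $i\notin\{p-j,\,p\}$. Then $u_i\ge a$ and $u_{i+j}\ge a-3\eps$, while $\lambda\ell_{i-1}\le\lambda^{p-1}a$. So $3\eps\ge(2-\lambda^{p-1})a$.

Otherwise it occurs at most twice, and each time one of the summands is $\eps$. The triangle inequality gives $\ell_i\ge\lambda\ell_{i-1}-2\eps$ at these steps. Since $\lambda^{p-1}<2$, we get $\ell_p\ge\lambda^pa-8\eps$, so $12\eps\ge(\lambda^p-1)a$. This proves (\ref{eqdrop}).

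Now $\lambda^p-1\ge pB/2$ and $2-\lambda^{p-1}\ge2-2\lambda^{-1/2}\ge B/2$. If $pB\le1/2$, then $2-\lambda^{p-1}>1/2$. Therefore
\begin{equation}\label{eqdrop2}
u_p\ge\frac{B}{24}\,a\quad\mbox{in general,}\qquad
u_p\ge\frac{pB}{24}\,a\quad\mbox{if } pB\le\frac12\ .
\end{equation}
In particular, $u_p>0$ for all $1\le p<P$.

\emph{Step 2.} Start with $p_0=1$ and write $v_k=u_{p_k}$. Let $p_{k+1}$ be the least positive $p<P$ with $u_p\le v_k/5$, as long as there is one. Then $u_j\ge v_k$ for $1\le j\le p_k$, the times $p_k$ increase, and the last value $v_K$ satisfies $\eta>v_K/5$. For $q=p_{k+2}-p_{k+1}$ we have
\[ u_q\le d(y_0,y_{p_{k+2}})+d(y_{q+p_{k+1}},y_q)\le v_{k+2}+3v_{k+1}<4v_{k+1}<v_k\ . \]
So $q>p_k$ and $p_{k+2}>2p_k$, which gives $K=O(L)$.

Call $p_{k+1}$ a \emph{deep} return if $v_{k+1}\le v_k/20$. In this case $u_q<v_k/5$, so $q\ge p_{k+1}$ and $p_{k+2}\ge2p_{k+1}$. Thus each deep return is at least twice the preceding one, and the $i$-th deep return is $\ge2^i$. At most two of them exceed $1/(2B)$.

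Apply (\ref{eqdrop2}) at $p=p_{k+1}$, where $a>v_k/5$. The ratio $v_{k+1}/v_k$ is at least $B/120$ at these two returns. It is at least $2^iB/120$ at the $i$-th deep return when that is $\le1/(2B)$, which requires $i\le L-1$. At all other returns the ratio exceeds $1/20$. Since $v_0\ge B/3$, multiplication gives
\[ \eta\ \ge\ 2^{-O(L)}\prod_{1\le i\le L-1}2^{\,i-(L-1)}\ \ge\ 2^{-L^2/2-O(L)}\ . \]
\mybox

\subsection{Changing the angle}
Let $I$ be a closed arc of length $\le1/2$ with endpoints $\theta$ and $\theta'$, and put $D=\diam I$. The case $\theta'=\theta$ is allowed. Primes refer to $\theta'$, with either convention, while $d,\eta,\kappa$ still belong to $\theta$. Let $\tau(x,y)\in\{0,1,\dots,\infty\}$ be the first $n$ with $s'(2^nx,2^ny)=1$. Put $w=\kappa^{-\tau}$, so that $s'\le w\le1$. Item~2 below is an inequality of Lasota--Yorke type \cite{ly}.

\begin{lem}[Perturbed operator]\label{Lpert}
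$1$. We have $|T'd-\lambda d|\le2D$.

$2$. If $D\le\eta/24$, then $T'w\le\kappa w+(24/\eta)\,d$.
\end{lem}

\textbf{Proof:} 1. If $s(x,y)=s'(x,y)$, the difference $T'd-Td$ is at most $2d(\theta,\theta')$ in modulus. Otherwise one of the images lies in $I$, say $2x\in I$. For $\theta^*\in\{\theta,\theta'\}$ we then have $0\le d(2x,\theta^*)+d(\theta^*,2y)-d(2x,2y)\le2D$.

2. If $s'(x,y)=0$, then $T'w=\kappa w$ at $(x,y)$. Assume $s'(x,y)=1$, so $w(x,y)=1$. If both children have $\tau\ge P-1$, then $T'w(x,y)\le2\kappa^{1-P}=\kappa$. Otherwise we may suppose $\tau(\theta',2y)=j-1$ with $1\le j<P$. Apply item~1 to the separated pair $(2^{j-1}\theta',2^jy)$:
\[ \lambda^jd(\theta',2y)\ge d(2^j\theta',\theta')-2D\ge u_j-(1+\lambda^j)D-2D\ge\eta-6D\ . \]
Item~1 at $(x,y)$ gives $\lambda d(x,y)\ge d(\theta',2y)-2D\ge\eta/3-4D\ge\eta/6$. Therefore $T'w(x,y)\le2\le(24/\eta)\,d(x,y)$. \mybox

\begin{prop}[Uniqueness]\label{Puni}
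For either convention, $T^n1\le C(\kappa^n+\lambda^nd)$ with $C$ independent of $n$. Every bounded symmetric solution of $Tg=\lambda g$ is a multiple of $d$. In particular, the eigenmetric is unique.
\end{prop}

\textbf{Proof:} Iterating Lemma~\ref{Lpert}.2 with $\theta'=\theta$ gives $T^kw\le\kappa^k+C\lambda^kd$. The bound follows from $T^n1=1+\sum_{k<n}T^ks$ and $s\le w$. For a solution $g$ we have $|g|\le\|g\|_\infty\lambda^{-n}T^n1$, so $|g|$ is bounded by a multiple of $d$. Let $t\in\R$ be minimal with $e:=td-g\ge0$. If $e\neq0$, it is a multiple of an eigenmetric, and everything proved so far applies to that eigenmetric. Then $d\le C'e$ for some $C'$, contradicting the minimality of $t$. \mybox

When $\theta'\neq0$ is dyadic, a non-negative left eigenvector in (A) is a probability measure $m'$ on pairs of distinct points of the orbit of $\theta'$. It satisfies $\int T'g\,dm'=\lambda'\int g\,dm'$ for all bounded symmetric $g$. The choices $g=1$ and $g=d$ give
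\begin{equation}\label{eqdual}
\int s'\,dm'=\lambda'-1\ ,\qquad
(\lambda'-\lambda)\int d\ dm'=\int(T'd-Td)\,dm'\ .
\end{equation}

\begin{prop}[Entropy and diameter]\label{Pcomp}
For every $\theta'$ we have $|B(\theta')-B(\theta)|\le2^{L^2/2+O(L)}\cdot D$.
\end{prop}

\textbf{Proof:} Set $\gamma=(\lambda-\kappa)/2$ and $A=48/(\eta\gamma^2)$. If $AD\ge\gamma$, then $|\lambda'-\lambda|\le1\le AD/\gamma$. So assume $AD<\gamma$, which implies $D\le\eta/24$.

Suppose first that $\theta'$ is dyadic and $\lambda'>\lambda-\gamma$. Integrating Lemma~\ref{Lpert}.2 and using $w\ge s'$, we find
\[ \frac{24}\eta\int d\ dm'\ge(\lambda'-\kappa)\int w\,dm'\ge(\lambda'-\kappa)(\lambda'-1)\ge\gamma^2\ . \]
Now (\ref{eqdual}) and Lemma~\ref{Lpert}.1 give $|\lambda'-\lambda|\le AD$.

The same argument applies to every dyadic angle in $U=\{x\in I:\lambda(x)>\lambda-\gamma\}$. By continuity, $|\lambda(x)-\lambda|\le AD<\gamma$ on all of $U$. So $U$ is open and closed in $I$, and it contains $\theta$. Hence $U=I$.

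In both cases $|\lambda'-\lambda|\le AD/\gamma$. The claim follows from $\gamma\ge B^2/10$ and Lemma~\ref{Leta}. \mybox

\subsection{Dynamics on the tree}
Take $a=0$ in (\ref{eqcont}). By Section~\ref{2t}, the metric quotient $\pi:S^1\to X$ is a real tree with the \emph{height function} $H(x):=d(0,x)$. Doubling induces a continuous map $f:X\to X$. Set $\beta=\pi(0)$, $c_0=\pi(\theta/2)$, $c_k=f^k(c_0)$, and $c=c_1=\pi(\theta)$. Note that $c\neq\beta$.

By (\ref{eqT}), the images of the two closed semicircles are subtrees $X_0$ and $X_1$ that meet only at $c_0$. Each is mapped onto $X$ by a similarity of ratio $\lambda$. The spine $\Sigma=[\beta,\pi(\frac12)]$ contains $c_0$, and $f(\Sigma)=[\beta,c]$. The subtree $Y=\bigcup_{k\ge1}[\beta,c_k]$ is forward invariant. We say that $z$ is \emph{behind} $y$ if $y\in[\beta,z]$, which includes $z=y$.

\begin{lem}[The critical value]\label{Ltree}
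$1$. The only point of $Y$ behind $c$ is $c$ itself. If there is another point of $X$ behind $c$, then $Y$ is a finite tree.

$2$. For each $k\ge1$, all $c'\in X$ sufficiently close to $c$ satisfy
\[ d(f^kc',c')-d(f^kc',c)=d(\beta,c')-d(\beta,c)\ . \]
\end{lem}

\textbf{Proof:} 1. Let $r(y)$ be the maximal distance from $y$ to a point behind $y$. If $y\notin\Sigma$, the points behind $y$ lie in one $X_i$, and $y$ lies on the arc from each of them to the preimage of $\beta$ in $X_i$. So $r(fy)\ge\lambda r(y)$. If $y\in\Sigma$, then $fy\in[\beta,c]$ and $r(fy)\ge r(c)$. By induction, $r(c_k)\ge r(c)$ for all $k\ge1$. A point $y\neq c$ behind $c$ has $r(y)<r(c)$, which proves the first claim.

If $r(c)>0$, some $c_k$ with $k\ge1$ lies on $\Sigma$, because $r$ is bounded. Then $c_{k+1}\in[\beta,c]$. So $\bigcup_{1\le j\le k}[\beta,c_j]$ is forward invariant and equals $Y$.

2. Put $z=f^kc'$ and take Gromov products at $c$. We must show $(z|c')=(\beta|c')$. By Section~\ref{2t} it suffices to show $(z|\beta)>(c'|\beta)$. If $f^kc\neq c$, this holds near $c$: as $c'\to c$, the left side tends to $(f^kc|\beta)$, which is positive by item~1, and the right side tends to $0$.

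Suppose $f^kc=c$ and $c'\neq c$. Then $c_0=c_k\in Y$, and $Y$ is a finite tree with endpoint $c$. For $c'$ near $c$, the map $f^k$ is a similarity from $[c,c']$ onto $[c,z]$. If $t=(c'|\beta)>0$, invariance of $Y$ gives $(z|\beta)\ge\lambda^kt>t$, as required.

If $t=0$, we need $(z|c')=0$. Otherwise the direction of $c'$ at $c$ is fixed by $f^k$. It is not a direction of $Y$, so by invariance none of its images is. The corresponding components $W_j$ of $X\setminus\{c_j\}$ are then disjoint from $Y$, and they avoid $c_0$. So $f:W_j\to W_{j+1}$ is a similarity for each $j$. Thus $f^k$ maps the bounded set $W_1$ into itself and multiplies distances by $\lambda^k$, which is impossible. \mybox

\section{The modulus of continuity on the circle}\label{4}
Let $t_i$ be the parity of the binary digit sum of $i$. The Thue--Morse number $\theta_F=0.t_0t_1t_2\ldots=0.01101001\ldots$ is an external angle of the real Feigenbaum parameter, and $B(\theta_F)=0$ \cite[Theorem~4.7]{jung}.

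\begin{thm}[Optimal global modulus]\label{Tglobal}
Put $\ell=\log_2n-2\log_2\log_2n$. As $n\to\infty$, both $\max_\theta M_\theta(2^{-n})$ and $M_{\theta_F}(2^{-n})$ are equal to
\[ \frac{\ell^2/2+O(\ell)}{n}\ \sim\ \frac{(\log_2n)^2}{2n}\ . \]
\end{thm}

Along the real vein, the dimension near $\theta_F$ is only of order $1/n$; see \cite{tiob} and \cite[Section~4.5]{jung}. The additional factor is due to dyadic angles off that vein. Earlier bounds near the locus of entropy $0$ are found in \cite{bs}. The following fact is classical for $\theta_F$ itself, and its proof is given in Appendix~\ref{A}.

\begin{lem}[Truncated Thue--Morse angles]\label{Ltm}
Suppose $\theta=0.t_0\ldots t_{n-1}$ and $2^{j+3}\le n$. Then $2^i\theta$ and $2^{i+2^j}\theta$ are not separated for $0\le i<2^j-1$, and they are separated for $i=2^j-1$.
\end{lem}

\textbf{Proof of Theorem~\ref{Tglobal}:} For the upper bound, let $|\theta-\theta'|\le2^{-n}$ and assume $B=B(\theta)\ge B(\theta')$. Fix a large absolute constant $C_1$. If $nB\le\ell^2/2+C_1\ell$, there is nothing to prove. Otherwise $L\le\log_2(4n/\ell^2)\le\ell+3$ for large $n$. By Proposition~\ref{Pcomp} and (\ref{eqsub}),
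\[ |B(\theta)-B(\theta')|\le2^{\ell^2/2+O(\ell)}\,(n+1)\,2^{-nB}\le2^{O(\ell)-C_1\ell}\le\frac1n \]
when $C_1$ is large enough.

For the lower bound take $\theta=0.t_0\ldots t_{n-1}$, which is within $2^{-n}$ of $\theta_F$. We have $B=B(\theta)>0$ by (A). We may assume $B\le2^{-\ell}=(\log_2n)^2/n$, since otherwise the bound holds already. Put $J=\lfloor\ell\rfloor$. For $0\le j<J$, Lemma~\ref{Ltm} gives $\lambda^{2^j}u_{2^j}=u_{2^j}+u_{2^{j+1}}$. Since $2^x-1\le x$ on $[0,1]$,
\[ u_{2^J}=u_1\prod_{j<J}\big(\lambda^{2^j}-1\big)\le u_1\prod_{j<J}2^{j-J}=u_1\,2^{-J(J+1)/2}\ . \]
There is a $k<n$ with $2^k\theta=1/2$, and then $2^{k+2^J}\theta=0$. So Proposition~\ref{Pd} gives $u_1\le3d(\frac12,0)\le3\lambda^nu_{2^J}$. Therefore $nB\ge J(J+1)/2-2=\ell^2/2-O(\ell)$. \mybox

\section{First-order asymptotics and self-similarity}\label{5}
In this section $B(\theta)>0$, and $d$ and $H=d(0,\cdot)$ belong to $\theta$.

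\subsection{Entropy and height}
The following result may be compared with Tan Lei's similarity between the Mandelbrot set and Julia sets at Misiurewicz points \cite{tl}. Here no assumption on the critical orbit is needed.

\begin{thm}[First-order formula]\label{Tfirst}
There are constants $K_+,K_->0$ such that
\[ B(\theta')-B(\theta)=K_\pm\big(H(\theta')-H(\theta)\big)+o\big(\diam[\theta,\theta']\big) \]
as $\theta'\to\theta$ from the right or from the left, respectively. If $\theta$ is not periodic, then $K_+=K_-$.
\end{thm}

\textbf{Proof:} By continuity it suffices to consider dyadic $\theta'$. Put $I=[\theta,\theta']$, $D=\diam I$, and $\Delta=H(\theta')-H(\theta)$, so $|\Delta|\le D$. We evaluate the two integrals in the second equation of (\ref{eqdual}).

\emph{Step 1: the measure is concentrated on early iterates.} For $g(x,y)=\phi(x)+\phi(y)$ we have $T'g=\phi(2x)+\phi(2y)+2\phi(\theta')s'$. So the marginal $\mu$ of $m'$, defined by $\mu(\phi)=\frac12\int g\,dm'$, satisfies $\lambda'\mu(\phi)=\mu(\phi(2\,\cdot))+(\lambda'-1)\phi(\theta')$. Iteration gives
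\[ \mu=(\lambda'-1)\sum_{i\ge0}\lambda'^{\,-i-1}\,\delta_{2^i\theta'}\ . \]
Hence the pairs $(2^i\theta',2^j\theta')$ with $i,j<N$ carry $m'$-mass at least $1-2\lambda'^{\,-N}$.

\emph{Step 2: the right side.} Fix $N$. For $\theta'$ close to $\theta$ and $1\le k\le N$, we have $2^k\theta'\notin I$. This follows from continuity when $2^k\theta\neq\theta$, and from $2^k\theta'-\theta=2^k(\theta'-\theta)$ when $2^k\theta=\theta$. So $s=s'$ on the pairs of Step~1. Lemma~\ref{Ltree}.2 with $c'=\pi(\theta')$ then gives $T'd-Td=2\Delta s'$ on these pairs. On all others, the two sides differ by at most $4D$. Since $N$ is arbitrary and $\lambda'\to\lambda>1$, we obtain
\[ \int(T'd-Td)\,dm'=2(\lambda-1)\Delta+o(D)\ . \]

\emph{Step 3: the left side.} Let $\theta'\to\theta$ from the right, and use convention $+$ for $T$. By Proposition~\ref{Puni}, the averages $g_N=\frac1N\sum_{n<N}\lambda^{-n}T^n1$ are uniformly bounded and $Tg_N-\lambda g_N\to0$. So each limit point in the topology of pointwise convergence has the form $a_+d$. Fix one of them.

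Regard $m'$ as a measure on index pairs $(i,j)$, labeling each point of the orbit by its least index. By Step~1, any sequence $\theta'\searrow\theta$ has a subsequence along which $m'$ converges in $\ell^1$ to a probability measure. Transfer this limit to a measure $m$ on the pairs $(2^i\theta,2^j\theta)$.

For fixed $i$, the position of $2^i\theta'$ relative to the semicircles of $\theta'$ is eventually the position of $2^i\theta$ relative to those of $\theta$. This is clear when $2^i\theta$ is not an endpoint. At an endpoint it follows from convention $+$, because $2^i\theta'$ moves faster than $\theta'/2$. So for fixed $i,j,n$ we have $T'^n1(2^i\theta',2^j\theta')=T^n1(2^i\theta,2^j\theta)$ eventually. These numbers are at most $2^n$, and therefore $\int T^n1\,dm=\lambda^n$.

Thus $\int g_N\,dm=1$. Since $m$ is discrete and the $g_N$ are uniformly bounded, $a_+\int d\ dm=1$. Consequently $a_+>0$ and $\int d\ dm'\to1/a_+$, independently of the subsequence. This also shows that $a_+$ is unique, so $g_N\to a_+d$ pointwise.

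The same argument with convention $-$ gives $a_-$. If $\theta$ is not periodic, both conventions give the same values $g_N(\theta,2\theta)$, so $a_+=a_-$. Finally, (\ref{eqdual}) becomes $\lambda'-\lambda=2(\lambda-1)a_\pm\Delta+o(D)$. Taking logarithms proves the theorem with $K_\pm=2(\lambda-1)a_\pm/(\lambda\log2)$. \mybox

\begin{cor}[Oscillation and diameter]\label{Cosc}
As $\delta\to0$ we have $M_\theta(\delta)\asymp\diam[\theta-\delta,\theta+\delta]$, with constants depending on $\theta$.
\end{cor}

\textbf{Proof:} The upper bound is Proposition~\ref{Pcomp}. Denote the diameter by $D$. One of the two arcs $[\theta,\theta\pm\delta]$ has diameter $\ge D/2$. By (\ref{eqcont}), $H$ oscillates by at least $D/4$ there. So this arc contains a $\theta'$ with $|H(\theta')-H(\theta)|\ge D/8$, and Theorem~\ref{Tfirst} applies. \mybox

\subsection{Rational angles}
Tan Lei and Thurston considered a possible self-similarity of the graph. Jung \cite[Section~6]{jung} found the scaling factors on particular sequences, and asked whether the rescaled graphs have a limit and whether this limit is a graph again. Both answers are positive.

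\begin{thm}[Asymptotic self-similarity]\label{Tself}
Let $\theta$ be rational with $\lambda=\lambda(\theta)>1$, and let $p$ be its eventual period under doubling. Then
\[ S(x):=\lim_{j\to\infty}\lambda^{pj}\Big(B(\theta+2^{-pj}x)-B(\theta)\Big) \]
exists locally uniformly on $\R$. The function $S$ is continuous, it is not constant on any interval, and $S(2^px)=\lambda^pS(x)$. For small $|x|$ we have $S(x)=K_\pm\big(H(\theta+x)-H(\theta)\big)$, where $\pm$ is the sign of $x$.
\end{thm}

\textbf{Proof:} Put $R(x)=d(\theta,\theta+x)$, and let $l$ be the preperiod of $\theta$. For small $|x|$, the first $l+p$ images of the arc from $\theta$ to $\theta+x$ contain no preimage of $\theta$ in their interiors. So (\ref{eqsub}) gives
\[ \lambda^{l+p}R(x)=d(2^l\theta,\,2^l\theta+2^{l+p}x)=\lambda^lR(2^px)\ . \]
Thus $R(2^px)=\lambda^pR(x)$ for $|x|\le\eps$, where $\eps>0$ is small. In particular, $\diam[\theta,\theta+x]=O(|x|^{B(\theta)})$ with a constant depending on $\theta$.

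Represent $\theta$ in $(0,1)$ and consider $x>0$. Formula (\ref{eqcont}) with $a=\theta$ gives
\[ F(x):=H(\theta+x)-H(\theta)=R(x)-2\rho(x)\ ,\qquad \rho(x):=\min_{[x,\,1-\theta]}R\ . \]
If $R$ has a zero in $(0,1-\theta]$, then $\rho$ vanishes near $0$. Otherwise, for small $x$, the minimum $\rho(x)$ is attained in $[x,\eps]$ and $\rho(2^px)$ is attained in $[2^px,2^p\eps]$. In both cases $\rho(2^px)=\lambda^p\rho(x)$ near $0$. The case $x<0$ is symmetric.

So $F(2^px)=\lambda^pF(x)$ near $0$, and this germ extends to $\R$ by the scaling relation. Insert $\theta'=\theta+2^{-pj}x$ in Theorem~\ref{Tfirst} and multiply by $\lambda^{pj}$. The error tends to $0$ locally uniformly in $x$. Finally, $H$ is not constant on any interval by items~3 and~4 of Proposition~\ref{Pd}. \mybox

For $\theta=1/2$ the tree is an interval, with $H(x)=2\min\{x,1-x\}$ and $a_\pm=1$. So $\lambda(\theta')=2-4|\theta'-\frac12|+o(|\theta'-\frac12|)$, in agreement with the real sequences of \cite[Example~3.4]{jung}.

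\section{H\"older continuity with the critical exponent}\label{6}
An angle is non-recurrent if $\inf_{q\ge1}|2^q\theta-\theta|>0$. Every biaccessing parameter angle, in particular every biaccessing angle of a vein, is an endpoint of a non-degenerate minor leaf in the sense of Thurston \cite{th}.

\begin{thm}[Optimal local modulus]\label{Tholder}
Write $B=B(\theta)$ and assume $B>0$.

$1$. For every $b>0$ there is a constant $C_b$ such that, whenever $B\ge b$ and $0<\delta\le1/16$,
\[ M_\theta(\delta)\le C_b\,\delta^B\Big(\log\log\frac1\delta\Big)^{1-B}\ . \]

$2$. We have $\liminf_{\delta\to0}M_\theta(\delta)/\delta^B>0$. If $\theta$ is rational, or non-recurrent, or an endpoint of a non-degenerate minor leaf, then $M_\theta(\delta)\asymp\delta^B$.

$3$. If the orbit of $\theta$ is dense, then $\limsup_{\delta\to0}M_\theta(\delta)/\delta^B=\infty$. So H\"older continuity at $\theta$ with the exponent $B(\theta)$ fails for Lebesgue almost every $\theta$.

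$4$. For a residual set of angles, $0<B<1$ and
\[ \limsup_{\delta\to0}\ \frac{M_\theta(\delta)}{\delta^B(\log\log1/\delta)^{1-B}}>0\ . \]
\end{thm}

Items~1 and~2 imply the quadratic case of Kewarth's theorem \cite{kew}. Item~2 also strengthens Jung's continuity on veins \cite[Theorem~4.9]{jung} to an exact order of magnitude, for perturbations of the angle on or off the vein. Item~4 shows that item~1 cannot be improved. We do not determine the exact growth of $M_\theta(\delta)/\delta^B$ for almost every $\theta$.

\subsection{Upper bounds}
For a finite set $Z\subset S^1$, let $V(Z)$ be the sum of the $d$-distances of cyclically consecutive points. It does not decrease when points are added. Given an arc $[x,y]$ of length $\le2^{-n}$, let $\mathcal J$ be the set of $0\le j<n$ with $\theta\in2^{n-j}(x,y)$. Then (\ref{eqsub}) gives
\begin{equation}\label{eqV}
\lambda^nd(x,y)\le V(Z)+2\qquad\mbox{with}\qquad Z=\{2^j\theta:j\in\mathcal J\}\ .
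\end{equation}
For $j<j'$ in $\mathcal J$, both $\theta$ and $2^{j'-j}\theta$ belong to $2^{n-j}(x,y)$. Therefore
\begin{equation}\label{eqJ}
|2^{j'-j}\theta-\theta|\le2^{-j}\ .
\end{equation}
Although $Z$ may have up to $n$ elements, this condition forces them into few clusters. The next lemma is a metric counterpart to the known structure of the periods of a word \cite{go}. It is proved in Appendix~\ref{A}.

\begin{lem}[Clusters of postcritical angles]\label{Lcover}
Suppose $n\ge4$ and $\mathcal J\subset\{0,\dots,n-1\}$ satisfies $(\ref{eqJ})$. For every integer $k\ge1$, the set $Z$ is covered by $O(\log n+k)$ arcs of length $2^{-k}$.
\end{lem}

\textbf{Proof of Theorem~\ref{Tholder}, items 1 and 2:}

1. Let $n\ge4$, $k=\lceil\log_2\log_2n\rceil$, and $N=2^k$, so $N\asymp\log n$. Enlarge $Z$ to $Z'$ by adding all $z$ with $2^iz=\theta$ for some $1\le i\le k$. These are fewer than $2N$ points, and every gap of $Z'$ has length $\le2^{-k}$.

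For $t\ge0$, Lemma~\ref{Lcover} covers $Z'$ by $O(N+t)$ arcs of length $2^{-k-t-1}$. Each of these arcs contains the initial point of at most one longer gap. So there are $O(N+t)$ gaps with length in $(2^{-k-t-1},2^{-k-t}]$. Such a gap is not subdivided in (\ref{eqsub}) with $n=k$, and its image has length $\le2^{-t}$. Hence its endpoints have $d$-distance at most $\lambda^{-k}(t+1)\lambda^{-t}$. Summation gives
\[ V(Z)\le V(Z')\le C\lambda^{-k}\sum_{t\ge0}(N+t)(t+1)\lambda^{-t}\le C_b'\,N^{1-B}\ . \]
By (\ref{eqV}), every arc of length $\le2^{-n}$ has diameter at most $C_b''\,2^{-nB}(\log n)^{1-B}$. Now apply Proposition~\ref{Pcomp} with $n=\lfloor\log_2(1/\delta)\rfloor$.

2. The lower bound follows from Corollary~\ref{Cosc} and Proposition~\ref{Pd}.3. For the upper bound it suffices to bound $V(Z)$ in (\ref{eqV}) independently of the arc. If $\theta$ is rational, $Z$ is contained in a fixed finite orbit. If $\theta$ is non-recurrent, (\ref{eqJ}) bounds all elements of $\mathcal J$ except the largest one. In both cases the cardinality of $Z$ is bounded.

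Finally, let $\{\theta,\bar\theta\}$ be the minor of an invariant lamination, with $\bar\theta\neq\theta$. The diameter joining $\theta/2$ and $(\theta+1)/2$ is a diagonal of the quadrilateral spanned by the two majors. A leaf crossing it would either cross a major or be longer than the majors. So each forward image of the minor has both endpoints in one closed semicircle. Hence $\lambda^id(\theta,\bar\theta)\le1$ for all $i$, and $d(\theta,\bar\theta)=0$.

By (\ref{eqcont}), the interval between $\theta$ and $\bar\theta$ in $(0,1)$ projects to points behind $c$. Its diameter is positive, so $Y$ is a finite tree by Lemma~\ref{Ltree}.1. An interior point of an edge of the subtree spanned by $\pi(Z)$ divides $Z$ into two parts. These are not interlaced on the circle, by (\ref{eqcyc}). So that point lies on at most two of the arcs counted in $V(Z)$, and $V(Z)$ is at most twice the total length of $Y$. \mybox

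\subsection{Lower bounds from recurrence}
Let $N=2^k$. For $0\le i<N$, denote by $v_i$ the word formed by the first $2k$ digits of the terminating binary expansion of $i/N$. A binary word $W$ is called \emph{$N$-rich} if, for every $i$, it has a proper suffix $W_i$ such that $W_iv_i$ is a prefix of $W$.

\begin{lem}[Rich prefixes]\label{Lrich}
Suppose $\theta$ is irrational with $B=B(\theta)>0$. There is a $c>0$ with the following property for all large $N=2^k$: if the first $n$ digits of $\theta$ form an $N$-rich word, then $M_\theta(2^{-n})\ge c\,2^{-nB}N^{1-B}$.
\end{lem}

\textbf{Proof:} Denote the word by $W$ and its dyadic interval by $[x,y]\ni\theta$. Define $z_i$ by removing the suffix $W_i$ from $W$ and appending all digits of $\theta$. This expansion starts with $W$, so $z_i\in(x,y)$. Since $2^{n-|W_i|}z_i=\theta$, the point $z_i$ is one of the subdivision points in (\ref{eqsub}). Its image $x_i=2^nz_i=2^{|W_i|}\theta$ lies in $[i/N,\,i/N+N^{-2}]$, so the $z_i$ increase with $i$. By (\ref{eqsub}), the triangle inequality, and Proposition~\ref{Pd}.1,
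\[ \lambda^nd(x,y)\ge\sum_{i=0}^{N-2}d(x_i,x_{i+1})
\ge\lambda^{1-k}\sum_{i=0}^{N-2}d(2^{k-1}x_i,\,2^{k-1}x_{i+1})\ . \]
Here $2^{k-1}x_i$ is within $1/(2N)$ of $i/2$. For large $N$, each term of the last sum is therefore at least $d(0,\frac12)/2>0$. Since $\lambda^{-k}=N^{-B}$ and $n\ge2k$ is large, Corollary~\ref{Cosc} gives the claim. \mybox

\textbf{Proof of Theorem~\ref{Tholder}, items 3 and 4:}

3. Every word occurs infinitely often in the expansion of $\theta$. Fix $N$ and choose a prefix $W_0$ of $\theta$ that is followed by $v_0$. Recursively choose longer prefixes $W_i$ that end with $W_{i-1}$ and are followed by $v_i$. Any sufficiently long prefix ending with $W_{N-1}$ is then $N$-rich. Since $B<1$ by (C), the factor $N^{1-B}$ in Lemma~\ref{Lrich} is unbounded. Almost every angle has a dense orbit, by ergodicity of doubling.

4. Starting from any word $W_0$, set $W_{i+1}=W_iv_iW_i$ for $0\le i<N$, in the manner of Zimin words. Then $W_N$ is $N$-rich, and its length is
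\[ n=2^N(|W_0|+2k)-2k\le4^N \]
when $k$ is large. So for every $k_0$ there is an open and dense set of angles with an $N$-rich prefix of length $n\le4^N$, for some $N=2^k\ge2^{k_0}$. Intersect these sets with each other and with the residual set of angles having a dense orbit. For $\theta$ in the intersection, $0<B<1$ by (C). Lemma~\ref{Lrich} gives $M_\theta(2^{-n})\ge c'\,2^{-nB}(\log n)^{1-B}$ for infinitely many $n$. \mybox

\appendix
\section{Binary expansions}\label{A}
\textbf{Proof of Lemma~\ref{Ltm}:} The sequence $t=011\ldots$ is fixed by the substitution $0\mapsto01$, $1\mapsto10$, which preserves the lexicographic order. Suppose $k\ge1$ and $t_k=0$. If $k$ is odd, the shifted sequence $t_kt_{k+1}\ldots$ starts with $001$ or $010$. Applying the substitution repeatedly covers all even $k$. So this shift is always smaller than $t$, and the first difference occurs within $3k$ digits.

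For $k\ge1$ with $4k\le n$, these digits are not affected by the truncation. Thus $2^k\theta<\theta$ if $t_k=0$, while $2^k\theta\ge1/2>\theta$ if $t_k=1$. For $i<2^{j+1}$ it follows that $2^i\theta$ lies in $(\theta/2,(\theta+1)/2)$ exactly when $t_i\neq t_{i+1}$. This holds if and only if the $2$-adic valuation of $i+1$ is even. The valuations of $i+1$ and $i+1+2^j$ agree for $i+1<2^j$, and they differ by one for $i+1=2^j$. \mybox

\textbf{Proof of Lemma~\ref{Lcover}:} Let $j_1<\dots<j_r$ be the elements of $\mathcal J$, and put $q_i=j_{i+1}-j_i$ for $i<r$. By (\ref{eqJ}) there is an angle $a_i$ with $2^{q_i}a_i=a_i$ and
\[ |\theta-a_i|\le\frac{2^{-j_i}}{2^{q_i}-1}\le2^{1-j_{i+1}}\ . \]
Distinct periodic angles with periods dividing $q$ and $q'$ are more than $2^{-q-q'}$ apart. So $a_i\neq a_{i+1}$ implies $2^{j_i-j_{i+2}}<2^{2-j_{i+1}}$, and hence $j_{i+2}\ge2j_i$. This can happen for only $O(\log n)$ indices $i$.

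Put $b_i=2^{j_i}a_i$. When $a_i=a_{i+1}$ we have $b_i=b_{i+1}$, so the $b_i$ take $O(\log n)$ values. Moreover, $|2^{j_i}\theta-b_i|\le2^{1-q_i}$. We divide the indices into three groups:
\begin{itemize}
\item There are $O(k)$ indices with $j_i\le2k+2$ or $i=r$. Each of these points is covered by its own arc.
\item If $q_i>k$, the point $2^{j_i}\theta$ is within $2^{-k}$ of $b_i$. These points need $O(\log n)$ arcs.
\item For the remaining indices, $a_i$ has period $\le k$ and is within $2^{-2k-3}$ of $\theta$. So these $a_i$ are all equal to one angle $a$. Put $\eps=|\theta-a|$. Then $2^{j_i}\theta$ is within $2^{j_i}\eps\le1$ of the orbit of $a$, which has at most $k$ points. The bound $2^{j_i}\eps$ exceeds $2^{-k}$ for at most $k$ indices. So $O(k)$ arcs suffice. \mybox
\end{itemize}

\end{document}
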